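# Bayesian Time–Varying Vector Autoregressions with Stochastic Volatility: Convergence Rates and Frequentist Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time–varying vector autoregressions are usually estimated by giving the coefficients and volatilities a random walk prior with an unknown drift covariance. This paper derives the large–sample behaviour of the exact posterior, with no truncation of the parameter space. Under Gaussian shocks, the posterior at each interior date is asymptotically normal. With the customary inverse Wishart prior, it contracts at exactly the rate $T^{-1/6}$, even when the true parameters are constant. The prior never washes out, and a 68% credible interval for an impulse response has limiting coverage 84%. With priors that let the data choose the scale of the drift, the rate is $T^{-1/4}$ and the coverage is nominal when the parameters follow a random walk. Along smooth paths these priors give the rate $T^{-1/3}$ and the same overcoverage as before. Finally, the posterior is inconsistent whenever a structural shock has kurtosis above five.

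## 1 Introduction

Vector autoregressions (VARs) with drifting coefficients and stochastic volatility are a standard tool for studying changes in the transmission of economic shocks. In the specification of Cogley and Sargent (2005) and Primiceri (2005), the parameters follow random walks whose innovation covariance has an inverse Wishart prior. Conclusions are then drawn from credible bands for impulse responses at selected dates. Whether these estimates converge, how fast, and how often the bands contain the truth has remained unknown. Yan, Gao and Peng (2020), following Giraitis, Kapetanios and Yates (2014), motivate their kernel approach by this gap, and in particular by the lack of a theory for impulse responses under random walk coefficients.

Most later work also changes the estimator. Kernel methods are available for deterministic paths (Gao, Peng and Yan, 2024) and for persistent random paths (Giraitis, Kapetanios and Yates, 2018; Nishi, 2024), and Petrova (2019) studies a kernel–weighted quasi–posterior. Gaussian approximations to nonlinear state space models exist for small–noise filtering with known dynamics (Picard, 1991), and for paths whose whole range is of order $T^{-1/2}$ (Müller and Petalas, 2010). Neither setting covers a hierarchical posterior for parameters that move by a non–vanishing amount.

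The closest theory concerns Gaussian regression with known variance, where the posterior given the prior scale is explicit. Building on Cox (1993), Sniekers and van der Vaart (2015a) and Yang, Bhattacharya and Pati (2017) obtain the coverage of pointwise credible intervals for a deterministic scale. The overcoverage caused by undersmoothing is known from that work, and equivalent kernels go back to Silverman (1984). Sniekers and van der Vaart (2015b) estimate a scalar scale, and obtain adaptive rates and coverage of inflated credible sets. The VAR problem differs in three respects. The regressors are lagged outcomes, and the prior charges explosive paths. The likelihood is unbounded and not log–concave. The smoothing parameter is a matrix, whose limit must be identified before any coverage probability can be computed.

This paper makes three contributions. First, we find the posterior limit of the drift covariance and prove a Bernstein–von Mises theorem for the full model. Second, we obtain the exact limiting coverage of credible intervals for structural impulse responses, including the random walk case. Table 1 summarizes these results. Third, we show that fat tails can destroy consistency. To our knowledge, none of these results was previously available for this model.

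**Table 1.** Limits under Gaussian shocks. The regimes are defined in Assumption 3.

| Regime | Prior for the drift covariance $Q$ | True path | Posterior order of $Q$ | Rate | Coverage of 68%, 90%, 95% intervals |
|---|---|---|---|---|---|
| I | inverse Wishart | Hölder, exponent $>1/4$ | $T^{-2/3}$ | $T^{-1/6}$ | 84.0%, 98.0%, 99.4% |
| II | polynomial near zero | random walk | $T^{-1}$ | $T^{-1/4}$ | 68%, 90%, 95% |
| III | polynomial near zero | smooth | $T^{-4/3}$ | $T^{-1/3}$ | 84.0%, 98.0%, 99.4% |

Section 2 describes the model. Section 3 states the main results, Section 4 discusses their empirical implications, and Section 5 concludes. Appendix A proves the main results from lemmas that are stated and proved in Appendix B.

Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, $I$ is an identity matrix, and symmetric matrices are ordered by positive semidefiniteness. Matrix square roots are symmetric. The symbols $\to_P$ and $\to_D$ denote convergence in probability and in distribution as $T\to\infty$. Positive constants $c$ and $C$ may change from line to line.

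## 2 Structure of the Bayesian Time–Varying VAR

For fixed $d$ and $p$, the $d$–dimensional observations satisfy
$$x_t=A(\tau_t)z_{t-1}+\eta_t,\qquad \eta_t=\omega(\tau_t)\epsilon_t,\qquad t=1,\dots,T, \tag{2.1}$$
where $\tau_t=t/T$ and $z_{t-1}=(1,x_{t-1}^\top,\dots,x_{t-p}^\top)^\top$. As in Primiceri (2005), write $\omega=U^{-1}\operatorname{diag}(e^{h_1},\dots,e^{h_d})$ with $U$ unit lower triangular, and put $\Omega=\omega\omega^\top$.

The parameter $\theta\in\mathbb R^k$ has three groups: $\theta^{(1)}=\operatorname{vec}A$, the free entries $\theta^{(2)}$ of $U$ listed by rows, and $\theta^{(3)}=h$. We call $\theta$ *stable* if its companion matrix $\Phi(\theta)$ has spectral radius below one. The true path is $\theta^*(\cdot)$, and $\theta_t^*=\theta^*(\tau_t)$. The Gaussian log–likelihood of date $t$ is
$$\ell_t(\theta)=-\frac d2\log2\pi-\sum_{i=1}^dh_i-\frac12\|\omega^{-1}(x_t-Az_{t-1})\|^2 .$$

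Let $\mathcal P$ be the cone of positive definite $k\times k$ matrices with a given block–diagonal pattern. A single block is allowed. Under the prior $\Pi$, the matrix $Q$ has a density $\pi$ on $\mathcal P$, and $\theta_0$ has an independent, fixed, nonsingular normal law. Given both,
$$\theta_t-\theta_{t-1}\ \text{ are i.i.d. } N(0,Q),\qquad t=1,\dots,T. \tag{2.2}$$
The posterior $\Pi(\cdot\mid x)$ is proportional to $\exp\{\sum_{t=1}^T\ell_t(\theta_t)\}\,d\Pi$.

### 2.1 Examples and Basic Properties

**Assumption 1.** $\pi(Q)=\pi_0(Q)\exp\{-\operatorname{tr}(SQ^{-1})/2\}$ does not depend on $T$. Here $S\in\mathcal P$ or $S=0$, $\pi_0>0$, and $|\log\pi_0(Q)|\le C\log(2+\|Q^{-1}\|)$ for $Q\le I$.

**Example 1.** Independent inverse Wishart or inverse gamma priors on the blocks of $Q$ have $S\in\mathcal P$. This is the choice of Primiceri (2005).

**Example 2.** Wishart priors and normal priors on Cholesky factors have $S=0$; see Frühwirth-Schnatter and Wagner (2010) for the diagonal case. So do inverse Wishart priors whose scale multiplier is given a half–Cauchy prior, in the manner of Amir-Ahmadi, Matthes and Wang (2020).

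**Assumption 2.** The $\epsilon_t$ are i.i.d. $N(0,I)$ and independent of $z_0$, which has a fixed, possibly degenerate, normal law. Each $\theta^*(\tau)$, $\tau\in[0,1]$, is stable.

**Assumption 3.** One of the following regimes holds, and it defines $m$.

- **(I)** $S\in\mathcal P$, and $\theta^*$ is Hölder continuous with exponent $\alpha\in(1/4,1]$. Put $m=T^{1/3}$.
- **(II)** $S=0$, and $\theta^*(\tau)=\theta^*(0)+Q_0^{1/2}W(\tau)$ with $Q_0\in\mathcal P$. Here $W$ is a standard Brownian motion, independent of $z_0$ and the shocks, and conditioned on stability of the path. Put $m=T^{1/2}$.
- **(III)** $S=0$, $\theta^*$ is twice continuously differentiable, and its derivative satisfies $\int_0^1\dot\theta^*\dot\theta^{*\top}d\tau>0$. Put $m=T^{2/3}$.

Regime I includes constant parameters, the paths of Yan, Gao and Peng (2020), and almost every stable Brownian path. In regime II the truth follows (2.2) with $Q=Q_0/T$, subject to stability, and probabilities refer to the path and the shocks jointly.

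For stable $\theta$, let $\Sigma(\theta)=E(z_tz_t^\top)$ in the stationary VAR with parameter $\theta$. The Fisher information of that VAR is
$$\mathcal I(\theta)=\operatorname{diag}\{\Sigma(\theta)\otimes\Omega^{-1},\ e^{-2h_2}\Omega_{[1]},\dots,e^{-2h_d}\Omega_{[d-1]},\ 2I\}>0,$$
where $\Omega_{[i]}$ is the leading $i\times i$ submatrix of $\Omega$. Write $\mathcal I_\tau=\mathcal I(\theta^*(\tau))$ and $M_\tau(R)=\mathcal I_\tau^{1/2}R\,\mathcal I_\tau^{1/2}$. For $R\in\mathcal P$, define $F(R)=\int_0^1F_\tau(R)\,d\tau$, where
$$F_\tau(R)=\tfrac14\operatorname{tr}M_\tau(R)^{1/2}+\begin{cases}\tfrac12\operatorname{tr}(SR^{-1})&\text{in regime I},\\ \tfrac14\operatorname{tr}\{M_\tau(Q_0)M_\tau(R)^{-1/2}\}&\text{in regime II},\\ \tfrac12\dot\theta^*(\tau)^\top R^{-1}\dot\theta^*(\tau)&\text{in regime III}.\end{cases} \tag{2.3}$$

**Proposition 2.1.** *Under Assumptions 1–3, $F(R)\to\infty$ as $\|R\|+\|R^{-1}\|\to\infty$, and $F$ has a unique minimizer $R_*\in\mathcal P$. Moreover:*

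1. *In regime II, $R_*=Q_0$.*
2. *In regime I, replacing $S$ by $\lambda S$ multiplies $R_*$ by $\lambda^{2/3}$. If $h$ forms a block of its own, with scale matrix $S_h$, that block of $R_*$ is $2S_h^{2/3}$.*

## 3 The Posterior in Large Samples

### 3.1 Asymptotic Theory

The first theorem determines the amount of smoothing that the posterior selects.

**Theorem 3.1.** *Let Assumptions 1–3 hold. For every $\zeta>0$:*

1. $\Pi(\|m^2Q-R_*\|>\zeta\mid x)\to_P0$;
2. $\Pi(\max_{0\le t\le T}\|\theta_t-\theta_t^*\|>T^\zeta m^{-1/2}\mid x)\to_P0$.

By the second result, restricting the joint prior to stable paths changes the posterior by $o_P(1)$ in total variation. Theorems 3.1–3.3 therefore also cover the restriction used by Cogley and Sargent (2005).

Fix $\tau\in(0,1)$. Let $t=\lfloor\tau T\rfloor$ and $M=M_\tau(R_*)$, and define
$$K(u)=\tfrac12\mathcal I_\tau^{-1/2}M^{1/2}e^{-|u|M^{1/2}}\mathcal I_\tau^{1/2},\qquad V(\tau)=\tfrac12\mathcal I_\tau^{-1/2}M^{1/2}\mathcal I_\tau^{-1/2}.$$
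With the scores $g_s=\nabla\ell_s(\theta_s^*)$, put
$$\widehat\theta_t=\theta_t^*+\frac1m\sum_{s=1}^TK\Big(\frac{s-t}m\Big)\big(\mathcal I_\tau^{-1}g_s+\theta_s^*-\theta_t^*\big). \tag{3.1}$$
This is the linear expansion of an estimator with a matrix Laplace kernel and a bandwidth of $m$ observations.

**Theorem 3.2.** *Let Assumptions 1–3 hold.*

1. *The total variation distance between the posterior law of $\sqrt m(\theta_t-\widehat\theta_t)$ and $N(0,V(\tau))$ tends to zero in probability.*
2. *In regimes I and III, $\sqrt m\{\widehat\theta_t-\theta^*(\tau)\}\to_DN(0,V(\tau)/2)$.*
3. *In regime II, $\sqrt m\,V(\tau)^{-1/2}\{\widehat\theta_t-\theta^*(\tau)\}\to_DN(0,I)$, jointly with $\theta^*$ and independently of it.*

*At finitely many distinct values of $\tau$ these statements hold jointly, with independent limits.*

Half of the posterior variance accounts for sampling noise. The other half allows for local movement of the parameters at the speed $Q$, which takes place only in regime II.

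### 3.2 Impulse Response Functions

The structural response at horizon $j$ is $B_j(\theta)=[I,0]\,\Phi(\theta)^j[I,0]^\top\omega$. Let $\psi(\theta)$ be an entry of $B_j(\theta)$, or any other scalar function that is continuously differentiable near $\theta^*(\tau)$. Volatilities and long–run means are examples. Suppose that its gradient $\nabla\psi$ at $\theta^*(\tau)$ is nonzero, almost surely in regime II, and put $\sigma^2=\nabla\psi^\top V(\tau)\nabla\psi$.

**Theorem 3.3.** *Let Assumptions 1–3 hold. Let $\mathcal C_T$ be the equal–tailed credible interval for $\psi(\theta_t)$ of level $\Pr\{|N(0,1)|\le q\}$, where $q>0$. Its length is $2q\sigma m^{-1/2}\{1+o_P(1)\}$, and*
$$\Pr\{\psi(\theta^*(\tau))\in\mathcal C_T\}\to\begin{cases}\Pr\{|N(0,1)|\le\sqrt2\,q\}&\text{in regimes I and III},\\ \Pr\{|N(0,1)|\le q\}&\text{in regime II}.\end{cases}$$
*In regimes I and III, shrinking $\mathcal C_T$ about its midpoint by the factor $1/\sqrt2$ gives nominal limiting coverage.*

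### 3.3 On Fat–Tailed Shocks

Kernel estimators based on the Gaussian likelihood remain consistent for non–Gaussian shocks (Yan, Gao and Peng, 2020). The posterior does not share this property.

**Theorem 3.4.** *Let Assumption 1 hold, and let $\theta^*$ be a continuous stable path. Suppose that the $\epsilon_t$ are i.i.d. with mean zero, covariance $I$ and a bounded density, and are independent of $z_0$, whose law is fixed. If $5<E\epsilon_{it}^4\le\infty$ for some $i$, then there is $c_0>0$ such that*
$$\Pi\Big(\frac1T\sum_{t=1}^T\min\{1,\|\theta_t-\theta_t^*\|\}\le c_0\ \Big|\ x\Big)\to_P0 .$$

The theorem covers Laplace shocks and standardized Student $t$ shocks with fewer than seven degrees of freedom. It applies even when the true parameters are constant.

## 4 Implications for Empirical Studies

Three consequences concern the inverse Wishart prior.

First, a posterior for $Q$ that is separated from zero is not, in large samples, evidence of time variation. It has order $T^{-2/3}$ whether the parameters are constant, smooth or Brownian. For a separate volatility block it concentrates at $2(S_h/T)^{2/3}$, which does not involve the data.

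Second, the width of every band is proportional to the sixth root of the overall prior scale. The prior sensitivity documented by Amir-Ahmadi, Matthes and Wang (2020) thus persists in the limit.

Third, by the joint form of Theorem 3.2, the factor $\sqrt2$ also applies to the difference between responses at two dates. Such comparisons understate the evidence of a change in transmission.

Theorem 3.4 applies to all the priors considered here. Cúrdia, Del Negro and Greenwald (2014) and Chiu, Mumtaz and Pintér (2017) find fat tails in U.S. macroeconomic shocks, and the former show that ignoring them alters estimates of the Great Moderation. Once the kurtosis exceeds five, a longer sample does not remove the distortion.

## 5 Conclusion

We have determined the convergence rates, limiting distributions and pointwise coverage of the Bayesian time–varying VAR with stochastic volatility. The results are asymptotic. They hold the prior and the dimension fixed, and they require a stable true path. We do not claim that kurtosis below five suffices for consistency. That question, simultaneous bands, and inference at the end of the sample remain open.

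## Appendix A

### A.1 Notation and Conventions

Put $L=\log T$ and $\kappa=T^\zeta$, where $\zeta>0$ is fixed and as small as needed. Inequalities are meant for large $T$. An event holds *with overwhelming probability* (w.o.p.) if its failure probability vanishes faster than every power of $T$.

Unless stated otherwise, we condition on $\theta^*$, and constants may depend on it. In regime II, path properties that hold w.o.p. under Wiener measure hold almost surely for large $T$, by the Borel–Cantelli lemma.

Take $\alpha=2/5$ in regime II and $\alpha=1$ in regime III. In every regime, using Lévy's modulus of continuity in regime II,
$$\|\theta_t^*-\theta_{t-1}^*\|\le CT^{-\alpha}\le m^{-3/4},\qquad\max_{|t-s|\le2m}\|\theta_t^*-\theta_s^*\|\le\kappa m^{-1/2}. \tag{A.1}$$
Write $\delta_t=\theta_t-\theta_t^*$ and $H_t=-\nabla^2\ell_t(\theta_t^*)$. For an interval of dates $J$, let
$$\Lambda_J=\sum_{t\in J}\{\ell_t(\theta_t)-\ell_t(\theta_t^*)\},$$
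and let $\Lambda=\Lambda_{[1,T]}$. Under Assumption 2, $Ee^{\Lambda_J}=1$ for every fixed path $\theta$. Direct differentiation gives
$$\|\nabla^j\ell_t(\theta_t^*+\delta)\|\le C(\|x_t\|^2+\|z_{t-1}\|^2)e^{C\|\delta\|},\qquad j=1,2,3. \tag{A.2}$$

Let $\mathcal Q=\{Q\in\mathcal P:\kappa^{-1}I\le m^2Q\le\kappa I\}$, and let $\phi_Q$ be the $N(0,Q)$ density. Given dates $a<b$ and values $\theta_a,\theta_b,Q$, define
$$d\nu=\prod_{t=a+1}^b\phi_Q(\theta_t-\theta_{t-1})\,d\theta_{a+1}\cdots d\theta_{b-1},\qquad Z=\int e^{\Lambda_{(a,b)}}d\nu .$$
The conditional posterior on $(a,b)$ given $(\theta_a,\theta_b,Q)$ is $e^{\Lambda_{(a,b)}}\nu/Z$. The measure $\nu$ is $\phi_{(b-a)Q}(\theta_b-\theta_a)$ times the law of a Gaussian bridge.

Finally, fix a *grid* $0=t_0<\dots<t_{N_T}=T$ whose *cells* $(t_i,t_{i+1}]$ have lengths in $[m,2m]$. Thus $N_T\asymp T/m$.

### A.2 Proofs of the Main Results

**Proof of Proposition 2.1.** The first term of $F$ diverges with $\|R\|$ and the second with $\|R^{-1}\|$, so a minimizer exists. In regimes I and III, $F$ is strictly convex in $R^{-1}\in\mathcal P$, because $X\mapsto\operatorname{tr}X^{-1/2}$ is strictly convex on positive definite matrices.

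In regime II, put $X=M_\tau(R)^{1/2}$ and $X_0=M_\tau(Q_0)^{1/2}$. Then
$$4F_\tau(R)=2\operatorname{tr}X_0+\|(X-X_0)X^{-1/2}\|^2,$$
which gives part 1.

In regime I, the substitution $(S,R)\mapsto(\lambda S,\lambda^{2/3}R)$ multiplies $F$ by $\lambda^{1/3}$. A separate volatility block contributes $\frac14\operatorname{tr}(2R_h)^{1/2}+\frac12\operatorname{tr}(S_hR_h^{-1})$, whose gradient vanishes at $R_h=2S_h^{2/3}$. ∎

**Proof of Theorem 3.1.** Part 2 is Lemma B.5, since $\zeta$ is arbitrary.

For part 1, apply Lemma B.6 with $D=2C_1+2$. Partition $[0,T]$ into intervals with lengths in $[\kappa^Dm,3\kappa^Dm]$. Restrict the posterior to the event that $Q\in\mathcal Q$, that $\|\delta_t\|\le\kappa m^{-1/2}$ at the partition points, and that $\|\delta_t\|\le\rho$ elsewhere. By Lemma B.4 and part 2, this event has posterior probability tending to one.

Integrate first over the interior of each interval, using both parts of Lemma B.6. The errors in the logarithm sum to $O(\kappa^{C_1-D/2}T/m)=o(T/m)$. Next integrate over the partition points. Their likelihood terms, the volumes of their ranges, the density of $\theta_0$ and the factor $\pi_0(Q)$ contribute $O(L\kappa^{-D}T/m)$ to the logarithm. The Riemann sum of $F_\tau$ differs from $F$ by $O\{\kappa^C(\kappa^Dm/T)^\alpha\}=o(1)$.

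Hence the restricted posterior density of $R=m^2Q$ is proportional to
$$\exp[-(T/m)\{F(R)+o_P(1)\}],$$
uniformly on $\kappa^{-1}I\le R\le\kappa I$. This set has volume at most $\kappa^C$. By Proposition 2.1, the infimum of $F$ outside any neighbourhood of $R_*$ exceeds its supremum on a smaller neighbourhood. Part 1 follows. ∎

**Proof of Theorem 3.2.** (1) Apply Lemma B.6 with $D=2$, $a=t-\lceil\kappa^2m\rceil$ and $b=t+\lceil\kappa^2m\rceil$. By Theorem 3.1 and Markov's inequality, there is a sequence $e_T\to0$ such that, with posterior probability tending to one:

- $(Q,\theta_a,\theta_b)$ satisfies the hypotheses of Lemma B.6;
- $\|m^2Q-R_*\|\le e_T$;
- the conditional posterior given $(Q,\theta_a,\theta_b)$ assigns mass at least $1-e_T$ to $\mathcal T$.

For such values, Lemma B.6(1) shows that the conditional posterior is within $o_P(1)$ of $P^\circ$ in total variation.

Write $K_R$ and $\widehat\theta_t(R)$ for the objects in (3.1) with $R$ in place of $R_*$. Under $P^\circ$, the vector $\theta_t$ is normal. By (B.4)–(B.6), its covariance is $\{V(\tau)+o(1)\}/m$ and its mean is $\widehat\theta_t(m^2Q)+o_P(m^{-1/2})$. Indeed, the boundary terms and kernel tails are $O(T^Ce^{-c\kappa^2})$, and replacing $\tanh(\gamma/2)e^{-\gamma|s-t|}$ by $\frac12\sqrt\mu\,e^{-\sqrt\mu|s-t|}$ has relative error $O(\kappa^2m^{-2})$.

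It remains to replace $m^2Q$ by $R_*$. Let $Y_T(u)$ be $m^{-1/2}$ times the sum of $\mathcal I_\tau^{-1}g_s+\theta_s^*-\theta_t^*$ over sample dates between $t$ and $t+um$. Its score part and its path part both have expected norm at most $C(1+u^2)$; in regime II, the latter expectation is over the path. Near $R_*$ we have $\|K_R'(u)-K'(u)\|\le C\|R-R_*\|e^{-c|u|}$ for $u\ne0$. Summation by parts gives
$$\sup_{\|R-R_*\|\le e_T}\sqrt m\,\|\widehat\theta_t(R)-\widehat\theta_t\|\le Ce_T\int e^{-c|u|}\|Y_T(u)\|\,du+o_P(1)=o_P(1).$$
Averaging over $(Q,\theta_a,\theta_b)$ proves part 1.

(2) After multiplication by $\sqrt m$, the score term of (3.1) is a sum of martingale differences whose fourth moments sum to $O(1/m)$. By Lemma B.1(2) and summation by parts, the sum of their outer products converges in probability to
$$\int K(u)\mathcal I_\tau^{-1}K(u)^\top du=\tfrac14\mathcal I_\tau^{-1/2}M^{1/2}\mathcal I_\tau^{-1/2}=V(\tau)/2 .$$
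These two conditions imply convergence to $N(0,V(\tau)/2)$ (Hall and Heyde, 1980, Theorem 3.2). This holds conditionally on $\theta^*$ in every regime.

The scaled path term of (3.1) is $O\{\sqrt m(m/T)^\alpha\}=o(1)$ in regime I. In regime III its linear part cancels because $K$ is even, leaving $O\{\sqrt m(m/T)^2\}=o(1)$.

(3) Put $W_T(u)=\sqrt m\{\theta^*((t+um)/T)-\theta_t^*\}$. Under Wiener measure this is a two–sided Brownian motion with covariance $Q_0$, on an expanding domain. On any bounded set of $u$, it is independent of the path obtained from $\theta^*$ by deleting the corresponding increments, and that path converges uniformly to $\theta^*$. Hence $W_T$ converges stably to a Brownian motion $\widetilde W$ independent of $\theta^*$. Stable convergence is preserved by conditioning on the stability event.

Since $K$ decays exponentially, the scaled path term converges stably to $\int K(u)\widetilde W(u)\,du$. Given $\theta^*$, this is centred normal. Put $\bar K(u)=\int_u^\infty K(v)\,dv$ and recall that $M=M_\tau(Q_0)$. The conditional covariance is
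$$2\int_0^\infty\bar K(u)Q_0\bar K(u)^\top du=\tfrac12\mathcal I_\tau^{-1/2}\int_0^\infty Me^{-2uM^{1/2}}du\ \mathcal I_\tau^{-1/2}=V(\tau)/2 .$$
The score term converges conditionally on $\theta^*$, so the two limits are conditionally independent. Their covariances add to $V(\tau)$.

For several values of $\tau$ the windows $(a,b)$ are eventually disjoint. The conditional posterior then factorizes, and the limits above involve disjoint sets of scores and Brownian increments. This gives the joint statement. ∎

**Proof of Theorem 3.3.** By Theorem 3.2 and the delta method, the posterior law of $\sqrt m\{\psi(\theta_t)-\psi(\widehat\theta_t)\}/\sigma$ converges weakly to $N(0,1)$ in probability. The end points of $\mathcal C_T$ are therefore $\psi(\widehat\theta_t)\pm q\sigma m^{-1/2}+o_P(m^{-1/2})$. Also, $\sqrt m\{\psi(\widehat\theta_t)-\psi(\theta^*(\tau))\}/\sigma$ converges to $N(0,1/2)$ in regimes I and III, and to $N(0,1)$ in regime II. All the claims follow. ∎

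**Proof of Theorem 3.4.** We show that the marginal likelihood ratio grows exponentially, and that paths near $\theta^*$ cannot account for this growth. The exponential stability shown in the proof of Lemma B.1 uses only continuity of $\theta^*$. With the law of large numbers it gives, with probability tending to one,
$$\sum_t(\|x_t\|^2+\|z_{t-1}\|^2)\le CT. \tag{A.3}$$

*Lower bound.* Extend the shocks to all integer dates. Let $y_t$ be $\min(\epsilon_{it}^2,K_0)$ minus its mean. Since $\operatorname{Var}(\epsilon_{it}^2)>4$, we can choose $K_0$ with $v_2=Ey_t^2>4$. Increasing functions of one variable are nonnegatively correlated, so $v_1=E(\epsilon_{it}^2y_t)\ge v_2$. For small $\gamma>0$, define the bounded stationary sequence
$$f_t=\frac\gamma4\sum_se^{-\gamma|t-s|}y_s .$$

Let $X_t\in\mathbb R^k$ have independent, centred, stationary Gaussian AR(1) coordinates. The coordinate of $h_i$ has coefficient $1-\gamma$ and innovation variance $\gamma^2/2$, so its variance is $v=\gamma/(4-2\gamma)$. The other coordinates use $\gamma'$ in place of $\gamma$. Let $Q_1\in\mathcal P$ be the diagonal innovation covariance. Given the shocks, let $P_1$ be the law of the path $\theta_t^*+X_t$ with $f_t$ added to $h_i$. Jensen's inequality gives
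$$\log\int e^\Lambda d\Pi(\theta\mid Q)\ge E_{P_1}\Lambda-\mathrm{KL}\{P_1,\Pi(\cdot\mid Q)\}, \tag{A.4}$$
where KL is the Kullback–Leibler divergence.

By (A.2) and (A.3), the other coordinates change $E_{P_1}\Lambda/T$ by $O(\sqrt{\gamma'})$. Without them, date $t$ contributes $-f_t-\frac12\epsilon_{it}^2(e^{2v-2f_t}-1)$. Independence over time gives
$$E(\epsilon_{it}^2e^{-2f_t})=\{1-\gamma v_1/2+O(\gamma^2)\}\exp\{\gamma v_2/8+O(\gamma^2)\}.$$
By the ergodic theorem, the average contribution converges to $\gamma(v_1/4-v_2/16-1/4)+O(\gamma^2)$.

The increments of $\theta_t^*$ vanish uniformly. So at $Q=Q_1$ the divergence in (A.4), divided by $T$, converges to
$$\gamma^{-2}E(f_1-f_0)^2+v+O(\gamma')=\gamma(v_2/16+1/4)+O(\gamma^2+\gamma').$$
The right side of (A.4), divided by $T$, is thus at least
$$\gamma(v_2-4)/8-O(\gamma^2+\sqrt{\gamma'})-o_P(1).$$
Choose $\gamma$ small and then $\gamma'$ small, so that this bound is positive. The divergence divided by $T$ is Lipschitz in $Q$ near $Q_1$, uniformly in $T$, and neighbourhoods of $Q_1$ have positive prior mass. Hence $\int e^\Lambda d\Pi\ge e^{c_1T}$ with probability tending to one, for some $c_1>0$.

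*Upper bound.* Let $\mathcal A$ be the set of paths in the theorem, with $c_0<1$. For $\theta\in\mathcal A$, the set $\mathcal B=\{t:\|\delta_t\|>\sqrt{c_0}\}$ has at most $\sqrt{c_0}\,T$ elements. By (A.2) and (A.3), dates outside $\mathcal B$ contribute at most $C\sqrt{c_0}\,T$ to $\Lambda$.

Also $-\ell_t(\theta_t^*)\le C+\|\epsilon_t\|^2/2$. Splitting at $\|\epsilon_t\|^2=c_0^{-1/4}$ and using the law of large numbers shows that these terms sum to at most $b(c_0)T$ over every such $\mathcal B$. Here $b(c_0)\to0$ as $c_0\to0$. Both bounds hold on an event $\mathcal E'$ that does not depend on $\theta$ and has probability tending to one.

Finally, $e^{\ell_t(\theta_t)}$ is a probability density in $x_t$, and the true conditional density of $x_t$ is bounded. Therefore $E\prod_{t\in\mathcal B}e^{\ell_t(\theta_t)}\le C^{|\mathcal B|}$. By Fubini's theorem,
$$E\Big[1_{\mathcal E'}\int_{\mathcal A}e^\Lambda d\Pi\Big]\le\exp[\{C\sqrt{c_0}+b(c_0)\}T]\le e^{c_1T/2}$$
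for small $c_0$. Markov's inequality completes the proof. ∎

## Appendix B

### B.1 Preliminary Lemmas

Assumptions 1–3 hold throughout. Lemmas B.2–B.4 adapt the testing and prior mass method of Ghosal, Ghosh and van der Vaart (2000). Lemma B.5 uses an excursion argument in the style of the Peierls argument of statistical mechanics. We regard $\eta_t$ and $\epsilon_t$ as functions of the data, defined by (2.1) at the true parameters.

**Lemma B.1.** *The following hold w.o.p.*

1. *$\|x_t\|+\|z_{t-1}\|+\|\eta_t\|+\|\epsilon_t\|\le L$ for all $t$.*
2. *Over every interval of $n\le m^{3/2}$ dates, the sum of each of the following has norm at most $\kappa\sqrt n$:*
$$\eta_tz_{t-1}^\top,\quad\epsilon_t\epsilon_t^\top-I,\quad(U_t^*\eta_t\eta_t^\top)_{ij}\ (j<i),\quad z_{t-1}z_{t-1}^\top-\Sigma(\theta_t^*),$$
$$\eta_t\eta_t^\top-\Omega(\theta_t^*),\quad H_t-\mathcal I(\theta_t^*),\quad g_tg_t^\top-\mathcal I(\theta_t^*).$$
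3. *For any given family of polynomially many deterministic arrays,*
$$\Big\|\sum_tc_tg_t\Big\|\le\kappa\Big(\sum_tc_t^2\Big)^{1/2},\qquad\Big\|\sum_{s<t}c_{st}g_sg_t^\top\Big\|\le\kappa\Big(\sum_{s<t}c_{st}^2\Big)^{1/2}.$$

Let $\mathcal E$ be the event in Lemma B.1, with the arrays used in the proofs below.

Given a path $\theta$ and a block $(a,a+n]$ with $n\le2m$, put $o_j=\max_{a<t\le a+n}\|\delta_t^{(j)}-\delta_a^{(j)}\|$. For $\kappa^2n^{-1/2}\le y\le\kappa^{-4}$, call the block *$y$–active* if some $j\in\{1,2,3\}$ satisfies
$$\|\delta_a^{(j)}\|\ge\kappa^4y,\qquad o_j\le\|\delta_a^{(j)}\|/\kappa,\qquad o_i\le y/\kappa\quad\text{for }i<j .$$
No condition is placed on the later groups.

**Lemma B.2.** *Suppose that, for a fixed path $\theta$, the interval $J$ contains $l$ disjoint $y$–active blocks of length at least $n$. Then $E(1_{\mathcal E}e^{\Lambda_J})\le\exp(-lny^2/\kappa)$.*

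**Lemma B.3.** *Let $a<b$ be grid points $l$ cells apart. Let $Q\in\mathcal Q$ and $\|\delta_a\|,\|\delta_b\|\le r$, where $m^{-1/2}\le r\le1$. On $\mathcal E$, $Z\ge\exp\{-\kappa^4(l+mr^2)\}$.*

**Lemma B.4.** *$\Pi(Q\in\mathcal Q\mid x)\to_P1$.*

**Lemma B.5.** *$\Pi(\max_t\|\delta_t\|\le\kappa^{21}m^{-1/2}\mid x)\to_P1$.*

**Lemma B.6.** *There is a constant $C_1\ge1$ such that the following holds for each $D\ge2$ and all sufficiently small $\zeta$. Let $w=b-a\in[\kappa^Dm,3\kappa^Dm]$, $\tau\in[a/T,b/T]$, $Q\in\mathcal Q$ and $\|\delta_a\|,\|\delta_b\|\le\kappa m^{-1/2}$. Put $\rho=\kappa^{C_1}m^{-1/2}$, $\mathcal T=\{\max_{a<t<b}\|\delta_t\|\le\rho\}$, and*
$$\Lambda^\circ=\sum_{a<t<b}\big(g_t^\top\delta_t-\tfrac12\delta_t^\top\mathcal I_\tau\delta_t\big),\qquad Z^\circ=\int e^{\Lambda^\circ}d\nu,\qquad P^\circ=e^{\Lambda^\circ}\nu/Z^\circ .$$
*Then, on $\mathcal E$ and uniformly in $(a,b,\tau,Q,\theta_a,\theta_b)$:*

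1. $\int|1_{\mathcal T}e^{\Lambda_{(a,b)}-\Lambda^\circ}-1|\,dP^\circ\to0$;
2. $\log Z^\circ-\frac w{2T}\operatorname{tr}(SQ^{-1})=-\frac wmF_\tau(m^2Q)+O\{\kappa^{C_1}(w/m)^{1/2}\}$.

### B.2 Proofs of the Preliminary Lemmas

**Proof of Lemma B.1.** By compactness, there is $n_0$ with $\|\Phi(\theta^*(\tau))^{n_0}\|\le1/4$ for all $\tau$. By uniform continuity, every product of $n_0$ consecutive companion matrices has norm at most $1/2$ for large $T$. The Gaussian process $(x_t,z_{t-1})$ therefore has bounded means and exponentially decaying autocovariances. This gives part 1.

Compare its moving average expansion term by term with that of the stationary VAR at $\theta_t^*$. The first two moments differ by $O(T^{-\alpha}+e^{-ct})$. Each summand in part 2 except the last is a quadratic polynomial in $(x_t,z_{t-1})$ with bounded coefficients and stationary mean zero. Its sum has mean $O(nT^{-\alpha}+1)=O(\sqrt n)$ and variance $O(n)$. All $L^q$ norms of Gaussian polynomials of fixed degree are comparable, so Markov's inequality with a high moment gives the bound.

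The same argument applies to $E(g_tg_t^\top\mid\text{past})=E(H_t\mid\text{past})$. Both $g_t$ and $g_tg_t^\top-E(g_tg_t^\top\mid\text{past})$ are martingale differences with bounded moments of all orders. Burkholder's inequality, $\|\sum X_t\|_{L^q}^2\le C_q\sum\|X_t\|_{L^q}^2$ for $q\ge2$, now completes parts 2 and 3. It is applied twice for the bilinear form. ∎

**Proof of Lemma B.2.** We have $E(1_{\mathcal E}e^{\Lambda_J})=P'(\mathcal E)$, where $P'$ is the law of the data with parameters $\theta_t$ on $J$ and $\theta_t^*$ elsewhere. It suffices to find, for each active block of length $n$, a nonnegative variable that is determined at the end of the block, has conditional $P'$–mean at most one, and is at least $\exp(ny^2/\kappa)$ on $\mathcal E$. Markov's inequality then applies to the product of these variables.

Let $j$ be the first index with $\|\delta_a^{(j)}\|\ge\kappa^{2(j-1)}y$, and replace $y$ by $\kappa^{2(j-1)}y\le1$. With $v=\delta_a^{(j)}$, throughout the block we have
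$$\|v\|\ge y,\qquad\|\delta_t^{(j)}-v\|\le\|v\|/\kappa,\qquad\|\delta_t^{(i)}\|\le y/\kappa\quad(i<j).$$
View the first two groups as matrices. Put $u_t=x_t-A_tz_{t-1}=\eta_t-\delta_t^{(1)}z_{t-1}$, so that
$$U_tu_t=U_t^*\eta_t+\delta_t^{(2)}\eta_t-U_t\delta_t^{(1)}z_{t-1}. \tag{B.1}$$
Under $P'$, given the past and the first $i-1$ entries of $x_t$, the variable $(U_tu_t)_i$ is $N(0,e^{2h_{it}})$.

*Cases $j=1,2$.* If $j=1$, let $\xi_t=-\|v\|^{-2}(vz_{t-1})^\top u_t$. If $j=2$, let $i$ index a row of $v$ with the largest norm, and let $\xi_t=\|v\|^{-2}(v\eta_t)_i(U_tu_t)_i$. In both cases $\xi_t$ is conditionally symmetric under $P'$; for $j=2$ this uses that $v$ is strictly lower triangular.

On $\mathcal E$ we have $|\xi_t|\le CL^2/y$. When $j=2$, the last term of (B.1) is $O(L\|v\|/\kappa)$. Lemma B.1(2) therefore gives, in both cases,
$$\sum\xi_t\ge cn-CnL^2/\kappa-C\kappa\sqrt n/y\ge cn/2 .$$
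Since $\cosh u\le e^{u^2/2}$, the variable $\exp(s\sum\xi_t-s^2\sum\xi_t^2/2)$ has conditional mean at most one, as in de la Peña (1999). Take $s$ to be a small multiple of $y^2/L^4$. On $\mathcal E$ the variable is then at least $\exp(cny^2/L^4)\ge\exp(ny^2/\kappa)$.

*Case $j=3$.* Let $v_i$ be an entry of $v$ with the largest modulus. Then $h_{it}-h_{it}^*$ has constant sign and modulus at least $cy$ on the block. Under $P'$, the variables $\xi_t=e^{-h_{it}}(U_tu_t)_i$ are conditionally standard normal. On $\mathcal E$, (B.1) gives
$$\xi_t=e^{h_{it}^*-h_{it}}\{\epsilon_{it}+O(Ly/\kappa)\},\qquad\sum\epsilon_{it}^2=n\{1+O(y/\kappa)\}.$$
Hence $\pm\sum(\xi_t^2-1)\ge cny$, with a sign determined by $v_i$. For $0<s\le1/4$, the variable $\exp\{\pm s\sum(\xi_t^2-1)-2s^2n\}$ has conditional mean at most one. Taking $s$ to be a small multiple of $y$ finishes the proof. ∎

**Proof of Lemma B.3.** First let $l=1$. By (A.1), the mass of $\nu$ is at least $\exp\{-C\kappa(mr^2+\kappa^2)\}$. Under the bridge, $\delta_t$ has variance $O(\kappa/m)$. Its mean is the linear interpolant of $\delta_a$ and $\delta_b$, plus a term of norm at most $\kappa m^{-1/2}$ that depends only on $\theta^*$. By (A.2) and Lemma B.1(1) and (3), the bridge expectation of $\Lambda_{(a,b)}$ is at least
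$$-C\kappa(\sqrt m\,r+\kappa)-CL^2(mr^2+\kappa^2).$$
Jensen's inequality gives $\log Z\ge-C\kappa^3mr^2$.

For general $l$, restrict $\|\delta_t\|$ to at most $m^{-1/2}$ at the interior grid points. Each such point costs $O(L)$ in the logarithm, including its likelihood term. Apply the one–cell bound with radius $r$ to the two outer cells and with radius $m^{-1/2}$ to the others. ∎

**Proof of Lemma B.4.** The set $\{I\le m^2Q\le2I\}$ has prior mass at least $e^{-CN_T}$, because $m^2=T/m$ when $S\ne0$. By Lemma B.3, $\int e^\Lambda d\Pi\ge\exp(-2\kappa^4N_T)$ on $\mathcal E$. A set $\mathcal A$ therefore has vanishing posterior mass if
$$\int_{\mathcal A}E(1_{\mathcal E}e^\Lambda)\,d\Pi\le\exp(-c\kappa^5N_T). \tag{B.2}$$

*Step 1: large eigenvalues.* Consider the three diagonal submatrices of $Q$ that correspond to the three groups. Suppose that one has an eigenvalue of at least $\kappa^{38}m^{-2}$. Let $j$ be the first such group and $\lambda$ its largest eigenvalue. Put
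$$n=\lceil\max(\lambda^{-1/2},\kappa^{14})\rceil\le2m\kappa^{-19}.$$
Split the sample into at least $c\kappa^5N_T$ stretches. Each consists of $\lceil\kappa^{14}\rceil n$ dates followed by a block $(a,a+n]$.

Given the walk before a stretch, the event $\|\delta_a^{(j)}\|\ge\kappa^7\sqrt{n\lambda}$ has prior probability at least $\Pr\{|N(0,1)|\ge1\}>0.3$. Independently, with probability tending to one uniformly in $Q$,
$$o_j\le2\kappa\sqrt{n\lambda},\qquad o_i\le2\kappa n^{-1/2}\quad(i<j).$$
Here we used (A.1), $n\lambda\ge1/n$ and $n\kappa^{38}m^{-2}\le4/n$.

Thus each block is $\kappa^3n^{-1/2}$–active with conditional probability at least $1/4$. By Lemma B.2, each stretch multiplies the integral in (B.2) by at most $3/4+e^{-\kappa^5}\le7/8$. So (B.2) holds for these $Q$. All remaining $Q$ satisfy $m^2Q\le3\kappa^{38}I$. Since $\zeta$ is arbitrary, this proves the upper bound in the lemma.

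*Step 2: high grid points.* Put $r=2\kappa^9m^{-1/2}$. Call a grid point *high* if $\|\delta_t\|>r$ there, and *low* otherwise. By (A.1), the cell after a high point is $\kappa^5m^{-1/2}$–active unless the walk moves by more than $\kappa^4m^{-1/2}/2$ within it. If $m^2Q\le2\kappa I$, such a move has probability at most $Ce^{-c\kappa^7}$, independently across cells.

Let $\mathcal H$ be a set of grid points whose following cells lie in $J$. For any initial law of the walk, Lemma B.2 gives
$$E_{\rm walk}\big[1\{\text{all points of }\mathcal H\text{ are high}\}\,E(1_{\mathcal E}e^{\Lambda_J})\big]\le(Ce^{-c\kappa^7}+e^{-\kappa^9})^{|\mathcal H|}\le e^{-\kappa^6|\mathcal H|}. \tag{B.3}$$
There are at most $2^{N_T}$ such sets. By (B.2), we may discard paths with more than $2N_T/\kappa$ high points.

*Step 3: small eigenvalues.* In regime I, the set $\{Q\le I,\ \lambda_{\min}(Q)<\kappa^{-5}m^{-2}\}$ has prior mass at most $\exp(-c\kappa^5N_T)$, so (B.2) applies.

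In the other regimes, let $l=\lceil\kappa^{20}\rceil$ and $\Delta_i=\theta^*_{t_{i+l}}-\theta^*_{t_i}$. Put $s=(l/m)^{1/2}$ in regime II and $s=lm^{-1/2}$ in regime III. Then
$$N_T^{-1}\sum_i\Delta_i\Delta_i^\top\ge cs^2I,\qquad N_T^{-1}\sum_i\|\Delta_i\|^4\le Cs^4 .$$
In regime II this holds w.o.p. because the $\Delta_i$ are Gaussian and $l$–dependent. In regime III it follows from Riemann approximation.

By the Paley–Zygmund inequality, every unit vector $v$ has $|v^\top\Delta_i|\ge cs\ge3r$ for at least $cN_T$ indices. For a path retained in Step 2, both $t_i$ and $t_{i+l}$ are low for at least half of these indices. The Cauchy–Schwarz inequality then yields
$$\sum_i|v^\top(\theta_{t_{i+1}}-\theta_{t_i})|^2\ge cN_Tr^2/l^2\ge c\kappa^{-22}N_T/m .$$
Take $v$ to be an eigenvector for $\lambda_{\min}(Q)$. Under the prior, the left side is at most $2m\lambda_{\min}(Q)$ times a $\chi^2_{N_T}$ variable. If $\lambda_{\min}(Q)\le\kappa^{-28}m^{-2}$, the displayed event has probability at most $\exp(-c\kappa^6N_T)$. Again (B.2) applies, and $\zeta$ is arbitrary. ∎

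**Proof of Lemma B.5.** By Lemma B.4 we may assume $Q\in\mathcal Q$. Call $0$, $T$ and the low grid points *anchors*. If the asserted bound fails, there are consecutive anchors $a<b$, say $l$ cells apart, such that either

- (i) $l\ge\kappa^{18}$ and all grid points in $(a,b)$ are high; or
- (ii) $l<\kappa^{18}$ and $\max_{a\le t\le b}\|\delta_t\|>\kappa^{21}m^{-1/2}$.

Fix $a$ and $b$. Call an end *pinned* unless it is $0$ or $T$. Condition on $Q$ and on the pinned values, which are low. The conditional posterior probability of (i) or (ii) is the integral of $e^{\Lambda_{(a,b)}}d\nu$ over that event, divided by the full integral. When $a=0$, both integrals also run over the prior of $\theta_0$. When $b=T$, they also run over $\theta_T$ and include its likelihood term.

Restrict any unpinned end to be low. By Lemma B.3, on $\mathcal E$ the denominator is at least
$$T^{-C}\exp\{-\kappa^4(l+4\kappa^{18})\}.$$

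We next bound the expectation of the numerator on $\mathcal E$. In case (i), bound the last transition density by $T^C$ if $b$ is pinned. What remains is the law of a random walk. Applying (B.3) to the $l-2$ interior cells gives the bound $T^C\exp\{-\kappa^6(l-2)\}$.

In case (ii), at least one end is pinned. By (A.1), some $\theta_t$ lies at distance more than $\kappa^{21}m^{-1/2}/2$ from the value there. Under $\nu$, the marginal density of $\theta_t$ is at most $T^C$ times a normal density centred at that value, with covariance at most $C\kappa^{19}I/m$. Likelihood ratios have mean one, so the bound is $T^C\exp(-c\kappa^{23})$.

These bounds can be made uniform in the conditioning values. Choose a net of polynomial size containing, for each admissible configuration, a matrix $Q'$ with $(1+1/T)Q\le Q'\le(1+3/T)Q$ and low pinned values within $T^{-3}$ of the given ones. The corresponding measure $\nu'$ satisfies $\nu\le C\nu'$. Indeed, the determinant factors change by at most $(1+3/T)^{kT/2}$, and the end shifts are absorbed by
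$$\|u+v\|^2\le(1+1/T)\|u\|^2+(1+T)\|v\|^2,$$
applied in the norm defined by $Q^{-1}$. The expectation bounds also hold for $\nu'$. By Markov's inequality and a union bound, with probability tending to one all numerators exceed these bounds by at most a factor $T^C$.

The ratio is then at most $T^C\exp\{-\kappa^6(l-2)+5\kappa^4l\}$ in case (i), and $T^C\exp(-c\kappa^{23}+5\kappa^{22})$ in case (ii). Summing over at most $T^2$ pairs $(a,b)$ proves the lemma. ∎

**Proof of Lemma B.6.** In this proof, exponents $C$ do not depend on $D$ or $\zeta$. Exponents $C'$ may depend on $D$ but not on $\zeta$.

*Step 1: the Gaussian model.* Let the orthogonal matrix $O$ diagonalize $M_\tau(Q)$. Multiply parameters by $O^\top\mathcal I_\tau^{1/2}$ and scores by $O^\top\mathcal I_\tau^{-1/2}$. Then $P^\circ$ factorizes over coordinates. Consider one coordinate, with scores $\xi_t$ and increment variance $\mu\in[c\kappa^{-1}m^{-2},C\kappa m^{-2}]$.

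In this coordinate, write $\delta=\beta+\chi-f$. Here $\beta$ and $f$ are $\theta$ and $\theta^*$ minus their linear interpolants between $a$ and $b$, and $\chi$ is the linear interpolant of $\delta$. By (A.1),
$$|\chi_t|\le C\kappa m^{-1/2},\qquad|f_t-f_s|\le C\kappa m^{-1/2}(1+|t-s|/m),\qquad f_a=f_b=0 .$$

Let $\mathcal L$ be the tridiagonal matrix on $(a,b)$ with $2$ on the diagonal and $-1$ beside it. Under the bridge, $\beta\sim N(0,\mu\mathcal L^{-1})$. Put $G=(I+\mathcal L/\mu)^{-1}$. Completing the square shows that under $P^\circ$,
$$\delta\sim N(\bar\delta,G),\qquad\bar\delta=G\xi-(I-G)(f-\chi). \tag{B.4}$$

Define $\gamma>0$ by $2\cosh\gamma=2+\mu$, so that $\gamma=\sqrt\mu\{1+O(\mu)\}$. Solving the second order recurrence gives, for $s\le t$,
$$G_{st}=\tanh(\gamma/2)\,e^{-\gamma(t-s)}\,\frac{(1-e^{-2\gamma(s-a)})(1-e^{-2\gamma(b-t)})}{1-e^{-2\gamma w}}, \tag{B.5}$$
and, for every linear function $\chi$,
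$$\{(I-G)\chi\}_t=\frac{\chi_a\sinh\gamma(b-t)+\chi_b\sinh\gamma(t-a)}{\sinh\gamma w}. \tag{B.6}$$
The same recurrence gives $\det(I+\mu\mathcal L^{-1})=\sinh(\gamma w)/(w\sinh\gamma)$. Consequently,
$$0\le G_{st}\le\gamma e^{-\gamma|t-s|},\qquad\operatorname{tr}G=\tfrac12w\sqrt\mu+O(1),\qquad\log\det(I+\mu\mathcal L^{-1})=w\sqrt\mu+O(L). \tag{B.7}$$

We have $\{(I-G)f\}_t=\sum_sG_{ts}(f_t-f_s)+f_t\{(I-G)1\}_t$. Combining this with (B.6), (B.7) and Lemma B.1(3) shows that
$$\text{all entries of }G\xi,\ (I-G)f\text{ and }(I-G)\chi\text{ are }O(\kappa^Cm^{-1/2}). \tag{B.8}$$
This and the later bounds are uniform. Each form involved is linear or quadratic in the end values and in the coefficients of the coordinate change, and is Lipschitz in $\mu$ with constant $T^C$. It is therefore enough to treat the original coordinates and a polynomial net of values of $\mu$.

*Step 2: proof of part 1.* By (B.4), (B.7) and (B.8), $P^\circ(\mathcal T)\to1$ if $C_1$ is large.

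The mean $\bar\beta$ of $\beta$ satisfies $\mathcal L\bar\beta=\mu(\xi-\bar\delta)$, and its increments sum to zero. Each increment is therefore at most $C\mu(\kappa\sqrt w+w\rho)\le\kappa^{C'}m^{-3/2}$. The slope of the linear interpolant of $\theta$ obeys the same bound. Since $G\le\mu\mathcal L^{-1}$, the increments of $\beta$ have variance at most $\mu$. Hence the event
$$\mathcal D=\{\max_{a<t\le b}\|\theta_t-\theta_{t-1}\|\le m^{-3/4}\}$$
fails with $P^\circ$–probability at most $\exp(-m^{1/3})$. On $\mathcal T$, (A.2) gives $|\Lambda_{(a,b)}-\Lambda^\circ|\le CL^2w\rho^2\le m^{1/4}$ for small $\zeta$. So $\mathcal T\setminus\mathcal D$ contributes $o(1)$ to the integral.

On $\mathcal T\cap\mathcal D$, Taylor's theorem gives
$$\Lambda_{(a,b)}-\Lambda^\circ=-\tfrac12\sum\delta_t^\top\{H_t-\mathcal I(\theta_t^*)\}\delta_t+O\{L^2w\rho^3+w\rho^2(w/T)^\alpha\}.$$
The remainder is $o(1)$. Split the sum into pieces of length $n\asymp m^{1/6}$, and replace $\delta_t$ by its first value on each piece. By (A.1) and Lemma B.1(2), the sum is at most
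$$Cw\big(\kappa\rho^2n^{-1/2}+L^2\rho\,n\,m^{-3/4}\big)\le\kappa^{C'}m^{-1/12}=o(1)$$
in absolute value. This proves part 1.

*Step 3: proof of part 2.* Gaussian integration shows that $\log Z^\circ$ equals $\log\phi_{wQ}(\theta_b-\theta_a)$ plus the sum over coordinates of
$$-\tfrac12\log\det(I+\mu\mathcal L^{-1})+\tfrac12\xi^\top G\xi-\xi^\top(I-G)(f-\chi)-\tfrac12(f-\chi)^\top(I-G)(f-\chi).$$
By Lemma B.1(3), (B.7) and (B.8), the third term and the off–diagonal part of the second are $O\{\kappa^C(w/m)^{1/2}\}$. The sequence $G_{tt}$ is unimodal and at most $\gamma$. Lemma B.1(2) and summation by parts therefore give $\sum G_{tt}\xi_t^2=\operatorname{tr}G+o(1)$.

By (B.6), deleting $\chi$ from the last term changes it by $O(\kappa^C)$. With $\Delta=\theta_b^*-\theta_a^*$, (A.1) gives
$$\log\phi_{wQ}(\theta_b-\theta_a)=-\tfrac12\Delta^\top(wQ)^{-1}\Delta+O(\kappa^C).$$
Using (B.7), we obtain
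$$\log Z^\circ=-\frac w4\operatorname{tr}M_\tau(Q)^{1/2}-\frac12\Delta^\top(wQ)^{-1}\Delta-\frac12\sum_{\rm coord}f^\top(I-G)f+O\{\kappa^C(w/m)^{1/2}\}. \tag{B.9}$$
It remains to evaluate the two middle terms.

In regime I, both are $O\{\kappa^{C'}m(m/T)^{2\alpha}\}=o(1)$, because $\alpha>1/4$. Also $m^3=T$, so $\frac w{2T}\operatorname{tr}(SQ^{-1})$ equals $w/m$ times the second term of $F_\tau(m^2Q)$.

In regime II, the term in $\Delta$ is $O(\kappa^C)$ by Lévy's modulus. Under Wiener measure, for a fixed coordinate change and fixed $\mu$, we have $f\sim N(0,\mu_0\mathcal L^{-1})$, where $\mu_0$ is the true increment variance of the coordinate. Since $\mathcal L^{-1}(I-G)=G/\mu$, the form $f^\top(I-G)f$ has mean $(\mu_0/\mu)\operatorname{tr}G$ and variance $2(\mu_0/\mu)^2\operatorname{tr}G^2\le\kappa^Cw/m$. Hence, w.o.p.,
$$f^\top(I-G)f=\frac{w\mu_0}{2\sqrt\mu}+O\{\kappa^C(w/m)^{1/2}\}.$$
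As in Step 1, this is uniform over $\mu$ and bounded coordinate changes, so it applies although $\mathcal I_\tau$ depends on the path. The values $\mu_0$ are the diagonal entries of $O^\top M_\tau(Q_0/T)O$. Since $m^2=T$, the leading terms sum to $\frac w{2m}\operatorname{tr}\{M_\tau(Q_0)M_\tau(m^2Q)^{-1/2}\}$.

In regime III, $|f_t|\le C(w/T)^2$, so the term in $f$ is $O(w^5/T^4)=o(1)$. Moreover, $\Delta=(w/T)\dot\theta^*(\tau)+O(w^2/T^2)$ and $m^3=T^2$. Therefore
$$\Delta^\top(wQ)^{-1}\Delta=\frac wm\,\dot\theta^*(\tau)^\top(m^2Q)^{-1}\dot\theta^*(\tau)+o(1).$$

Substituting each case into (B.9) gives the expression in (2.3) and proves part 2. ∎
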